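\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\P{\mathbb P}
\def\B{\mathbb B}
\def\eps{\varepsilon}
\def\om{\omega}
\def\la{\lambda}
\def\mc{\mathcal}
\def\one{\mathds 1}
\def\d{\mathrm d}
\def\tJ{\tilde{\mathcal J}}
\def\rate{\frac{1}{|W_n|}\log}

\begin{document}

\title{Large deviations for canonical Gibbs measures by deleting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large deviation principle of Hirsch and Petr\'akov\'a for the individual empirical field of a canonical Gibbs process. A single argument covers bounded interactions, unbounded increasing interactions and the hard-core interaction. As in the original proof, the starting point is the large deviation principle for the Poisson process. We apply it at an intensity slightly above the prescribed one, delete the surplus points, and pay for the deletion with a union bound. No couplings or concentration inequalities are needed. The argument also removes a finiteness assumption on the free energy and treats the hard-core process at every intensity below close packing.
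\end{abstract}

\maketitle

\section{Introduction}

A canonical Gibbs process consists of a fixed number of interacting points in a bounded window. Its grand-canonical counterpart has a random number of points, and there the large deviations of empirical fields are classical. They were obtained by Georgii and Zessin \cite{GZ} for the Poisson process and certain Gibbsian modifications, and by Georgii \cite{G94} for superstable pair potentials.

Fixing the number of points makes the lower bound harder, because the constraint is not an open condition. For pair potentials, such constraints are treated in the work on the equivalence of ensembles \cite{G94,G95}; see also \cite{Jansen}. Lebl\'e and Serfaty \cite[Section 7]{LS} pass from the Poisson to the binomial process in the weak topology. Hirsch and Petr\'akov\'a \cite{HP} proved the canonical large deviation principle (LDP) for general local interactions, in the finer topology generated by all bounded local functions. They use three constructions. For bounded interactions, points are added and removed at random. For unbounded increasing interactions, points are moved from dense regions into sparse cubes. For the hard-core interaction, a thinning is combined with an insertion estimate. Each construction comes with its own concentration bounds.

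We replace these constructions by one elementary argument, with the following results.
\begin{enumerate}
\item We prove the LDP for all three models of \cite{HP} at once (Theorem \ref{thm:main}). It follows from a statement about sums of a bounded and an increasing interaction (Theorem \ref{thm:general}).
\item The finiteness of the limiting free energy, which \cite{HP} assumes in the two unbounded models, is part of the conclusion. The hard-core process is covered at every intensity for which it exists.
\item The same estimate gives the lower-tail bound for unbounded increasing observables (Corollary \ref{cor:scores}).
\end{enumerate}

The main idea is to arrange that points never have to be inserted, since it is insertion that can create large energies. To this end, we mix the target distribution with a small amount of a denser process of finite entropy and energy. The Poisson LDP then supplies configurations with slightly more than $n$ points. Among these points, at least $n$ have energy below a fixed threshold, and few have many neighbors. Neither property needs a probability estimate, since both are open conditions on the empirical field. We keep $n$ points of low energy and discard the rest. The number of ways to do so is a binomial coefficient with a small exponential rate.

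Several ingredients are borrowed. The upper bound is the standard one, as in \cite{HP}. Truncating an increasing score and removing the offending points is the strategy of Hirsch, Jahnel and T\'obi\'as \cite{HJT} in the Poisson setting. Counting affected points by doubling the radius, as in Lemma \ref{lem:delete}, is adapted from \cite[Lemma 5.7]{HP}. Perturbing by a convex combination is a common device in variational problems, and deleting bad elements from an oversized sample is the alteration method of combinatorics \cite{AS}. Our contribution is to combine these devices so that deletion alone suffices. No result of \cite{HP} is used.

Section \ref{sec:model} introduces the model and states the results. Section \ref{sec:proof} proves Theorem \ref{thm:general}, and Section \ref{sec:models} applies it to the three models. Appendix \ref{sec:windows} records the routine fact that the Poisson LDP holds along our sequence of windows.

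\section{Model and main results}\label{sec:model}

\subsection{Notation and model description}

We follow the notation of \cite{HP}. Fix the dimension $d$ and an intensity $\la>0$. Let $W_n\subset\R^d$ be the centered half-open cube of volume $|W_n|=n/\la$. We write $b(x,r)$ for the closed ball with center $x$ and radius $r$, and $v_d$ for the volume of $b(0,1)$. Let $\Omega$ be the space of locally finite subsets of $\R^d$, with its usual $\sigma$-algebra. For $\om\in\Omega$, let $\om(B)$ be the number of its points in $B$, let $|\om|$ be its cardinality, and let $\om^{(n)}$ be the periodic extension of $\om\cap W_n$. The laws of the Poisson process of intensity $\la$ in $W_n$ and of $n$ independent uniform points in $W_n$ are denoted by $\Pi_n$ and $\B_n$.

All functions on $\Omega$ are assumed measurable. A function $f$ is \textbf{$r$-local} if $f(\om)=f(\om\cap b(0,r))$ for all $\om$, and \textbf{local} if this holds for some $r$. A local function is \textbf{increasing} if $f(\om')\le f(\om)$ whenever $\om'\subset\om$. It is \textbf{cardinality-bounded} if $\sup_{|\om|\le k}f(\om)<\infty$ for every $k$.

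Let $\mc M$ be the space of finite measures on $\Omega$. It carries the coarsest topology in which $m\mapsto m(g)$ is continuous for every bounded local $g$. The \textbf{individual empirical field} of $\om$ is
$$R^o_{n,\om}:=\frac1{|W_n|}\sum_{x\in\om\cap W_n}\delta_{\om^{(n)}-x}\in\mc M.$$
We write $R^o_n$ for the map $\om\mapsto R^o_{n,\om}$. Given an \textbf{interaction function} $V:\Omega\to(-\infty,\infty]$ that is bounded from below, the Hamiltonian and the \textbf{canonical Gibbs measure} are
$$H_n(\om):=|W_n|\,R^o_{n,\om}(V),\qquad \d P_n:=\tilde Z_n^{-1}e^{-H_n}\,\d\B_n,\qquad \tilde Z_n:=\int e^{-H_n}\,\d\B_n,$$
where $P_n$ is defined whenever $\tilde Z_n>0$. We also set $Z_n:=\Pi_n(|\om|=n)\tilde Z_n$. By Stirling's formula,
\begin{equation}\label{eq:stirling}
\Pi_n(|\om|=n)=e^{-n}n^n/n!=e^{o(n)}.
\end{equation}

Let $\mc P_s$ be the set of stationary probability measures on $\Omega$ with finite intensity. The \textbf{Palm measure} $P^o\in\mc M$ of $P\in\mc P_s$ is given by
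\begin{equation}\label{eq:palm}
P^o(f)=\int\sum_{x\in\om\cap[0,1)^d}f(\om-x)\,\d P(\om).
\end{equation}
It determines $P$, depends affinely on $P$, and its total mass $P^o(\mathbf 1)$ is the intensity of $P$. The \textbf{specific entropy} of $P$ is $I(P):=\lim_n|W_n|^{-1}I(P_{W_n};\Pi_n)$, where $I(\cdot\,;\cdot)$ denotes relative entropy and $P_{W_n}$ is the law of $\om\cap W_n$. Like relative entropy, $I$ is non-negative and convex. We put $I^o(m):=I(P)$ if $m=P^o$ with $P\in\mc P_s$, and $I^o(m):=\infty$ for all other $m\in\mc M$.

We say that $R^o_n$ satisfies the \textbf{LDP} under measures $\mu_n$ with rate function $F$ if
$$\limsup_n\rate\mu_n(R^o_n\in C)\le-\inf_CF,\qquad\liminf_n\rate\mu_n(R^o_n\in O)\ge-\inf_OF$$
for all closed $C\subset\mc M$ and open $O\subset\mc M$ for which these events are measurable. Our only external input is the following theorem, which is also the starting point of \cite{HP}.

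\begin{theorem}[{Georgii and Zessin \cite[Corollary 3.2]{GZ}}]\label{thm:GZ}
Under $\Pi_n$, the fields $R^o_n$ satisfy the LDP with rate function $I^o$.
\end{theorem}

In \cite{GZ}, the windows have integer side lengths. See Appendix \ref{sec:windows} for the passage to $W_n$.

\subsection{Main results}

Define
$$\tJ(m):=\begin{cases}I^o(m)+m(V)&\text{if }m(\mathbf 1)=\la,\\ \infty&\text{otherwise,}\end{cases}\qquad\quad A:=\inf_{\mc M}\tJ.$$
A configuration is \textbf{$R$-separated} if any two of its points are at distance greater than $R$. The \textbf{close-packing intensity} $\la_c(R)$ is the supremum of the densities of $R$-separated configurations that are $L\Z^d$-periodic for some $L>0$.

\begin{theorem}[The LDP for the three models]\label{thm:main}
Assume one of the following.
\begin{itemize}
\item[(i)] $V$ is local and bounded.
\item[(ii)] $V$ is local, increasing and cardinality-bounded.
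\item[(iii)] $V(\om)=\infty\cdot\one[\om(b(0,R))\ge2]$ and $\la<\la_c(R)$. The latter holds if $\la v_dR^d<1$.
\end{itemize}
Then $A$ is finite, $\lim_n\rate Z_n=-A$, and under $P_n$ the fields $R^o_n$ satisfy the LDP with rate function $\tJ-A$.
\end{theorem}

The three cases contain Theorems 2.7, 2.11 and 2.16 of \cite{HP}, respectively. The last of these assumes $\la v_dR^d<1$ and concerns finitely many bounded local observables, that is, sets $C$ and $O$ defined through finitely many integrals $m(g)$. We deduce all three cases from one criterion.

\begin{definition}
A function $f$ is \textbf{admissible} if $f=g+h$, where $g$ is local and bounded and $h:\Omega\to[0,\infty]$ is local and increasing. A \textbf{reservoir} for $f$ is a measure $Q\in\mc P_s$ with
$$Q^o(\mathbf 1)>\la,\qquad I(Q)<\infty,\qquad Q^o(f)<\infty.$$
\end{definition}

\begin{theorem}[The LDP for admissible interactions]\label{thm:general}
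If $V$ is admissible and has a reservoir, then the conclusions of Theorem \ref{thm:main} hold.
\end{theorem}

We now turn to unbounded observables. For score functions $\xi_1,\dots,\xi_J$, put $\Xi_{j,n}:=R^o_n(\xi_j)/\la$. If $\xi_j$ is an increasing limit of bounded local functions, then $m\mapsto m(\xi_j)$ is lower semi-continuous. The upper bound for $\{\Xi_{j,n}\le a_j\ \forall j\}$ and the lower bound for $\{\Xi_{j,n}>a_j\ \forall j\}$ are then special cases of the LDP, as observed in \cite{HP}. The next bound is not of this kind. It contains \cite[Corollaries 2.10 and 2.14]{HP}.

\begin{corollary}\label{cor:scores}
In the setting of Theorem \ref{thm:main}, let $\xi_1,\dots,\xi_J$ be local, increasing and cardinality-bounded, and let $a_1,\dots,a_J\in\R$. Then
$$\liminf_n\rate P_n(\Xi_{j,n}<a_j\ \forall j)\ge A-\inf\{\tJ(m):m(\xi_j)<\la a_j\ \forall j\}.$$
\end{corollary}

We work with periodic boundary conditions throughout. For bounded $V$, other boundary conditions are reduced to this case in \cite[Section 7]{HP}, and we do not revisit that reduction.

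\subsection{Examples}

\begin{example}[Hard spheres]
The range of intensities in case (iii) is optimal. Suppose that $Z_n>0$ for some $n$. Then there is an $R$-separated periodic configuration $\om^{(n)}$ of density $\la$. Its minimal distance is attained and hence exceeds $R$. A slight contraction keeps it $R$-separated and raises its density, so $\la<\la_c(R)$.
\end{example}

\begin{example}[Bounded perturbations]
Adding a bounded local function to $V$ affects neither admissibility nor reservoirs. So the LDP also holds for such perturbations of (ii) and (iii). For the hard-core interaction, this was anticipated in \cite[Remark 2.15]{HP}.
\end{example}

\section{Proof of Theorem \ref{thm:general}}\label{sec:proof}

All lower bounds in this paper come from the following estimate for the binomial process. It is proved in Section \ref{sec:key}.

\begin{proposition}[Lower bound for the binomial process]\label{prop:key}
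Let $f_1,\dots,f_J$ be admissible functions with a common reservoir $Q$. Let $P\in\mc P_s$ have intensity $\la$, and let $a_j>P^o(f_j)$ be real numbers. Then
$$\liminf_n\rate\B_n\big(R^o_n(f_j)<a_j\ \forall j\big)\ge-I(P).$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For $S\subset\mc M$, put $\tilde Z_n(S):=\int e^{-H_n}\one[R^o_n\in S]\,\d\B_n$. Choose $c\ge0$ with $V\ge-c$.

\emph{Lower bound.} Let $O$ be open, and let $P^o\in O$ satisfy $\tJ(P^o)<\infty$. The class of bounded local functions is closed under change of sign. Hence it contains functions $g_1,\dots,g_J$ such that $\{m:m(g_j)<P^o(g_j)+\eps\ \forall j\}\subset O$ for all small $\eps>0$. Therefore,
$$\tilde Z_n(O)\ge e^{-|W_n|(P^o(V)+\eps)}\,\B_n\big(R^o_n(V)<P^o(V)+\eps,\ R^o_n(g_j)<P^o(g_j)+\eps\ \forall j\big).$$
We apply Proposition \ref{prop:key} to $V,g_1,\dots,g_J$, let $\eps\downarrow0$ and optimize over $P$. This gives
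\begin{equation}\label{eq:lower}
\liminf_n\rate\tilde Z_n(O)\ge-\inf_O\tJ.
\end{equation}

\emph{Upper bound.} Let $C$ be closed, $\eta>0$ and $K\in\N$. The map $m\mapsto m(V)=\sup_Mm(V\wedge M)$ is lower semi-continuous. So the sets $C_i:=\{m\in C:m(\mathbf 1)=\la,\ m(V)\le i\eta\}$, $i\in\Z$, are closed. On $C_i$ we have $I^o\ge\inf_C\tJ-i\eta$. Since $\B_n=\Pi_n(\,\cdot\mid|\om|=n)$, splitting according to the value of $R^o_n(V)\ge-c\la$ yields
$$\Pi_n(|\om|=n)\,\tilde Z_n(C)\le e^{-K\eta|W_n|}+\sum_{-c\la/\eta\le i\le K}e^{-(i-1)\eta|W_n|}\,\Pi_n(R^o_n\in C_i).$$
By Theorem \ref{thm:GZ}, each term of the sum has exponential rate at most $\eta-\inf_C\tJ$. Using \eqref{eq:stirling}, and letting $K\uparrow\infty$ and then $\eta\downarrow0$, we obtain
\begin{equation}\label{eq:upper}
\limsup_n\rate\tilde Z_n(C)\le-\inf_C\tJ.
\end{equation}

\emph{Normalization.} Clearly $A\ge-c\la$. The empty process $\delta_\emptyset$ has Palm measure $0$ and specific entropy $\la$. Mixing it with the reservoir gives a process of intensity $\la$ with finite entropy and energy, so $A<\infty$. Taking $O=C=\mc M$ shows that $\rate\tilde Z_n\to-A$, and by \eqref{eq:stirling} the same holds for $Z_n$. In particular, $P_n$ is defined for large $n$. As $P_n(R^o_n\in S)=\tilde Z_n(S)/\tilde Z_n$, the LDP follows from \eqref{eq:lower} and \eqref{eq:upper}.
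\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}\label{sec:key}

We need one deterministic lemma. For $r>0$ and $\ell\in\N$, let $D_\ell:=\{\om\in\Omega:\om(b(0,2r))>\ell\}$.

\begin{lemma}[Effect of deleting points]\label{lem:delete}
Let $g$ be $r$-local with $|g|\le c$, and let $\om'\subset\om\subset W_n$. Then
$$|R^o_{n,\om'}(g)-R^o_{n,\om}(g)|\le2c\Big(R^o_{n,\om}(D_\ell)+\ell\,\frac{|\om\setminus\om'|}{|W_n|}\Big).$$
\end{lemma}

\begin{proof}
Say that $y\in\om\setminus\om'$ \emph{affects} $x\in\om$ if a periodic copy of $x$ lies in $b(y,r)$. In particular, each deleted point affects itself. Unaffected points contribute equally to the two fields, and each affected point contributes at most $2c/|W_n|$ to the difference.

Call $x\in\om$ \emph{dense} if $\om^{(n)}-x\in D_\ell$. There are $|W_n|R^o_{n,\om}(D_\ell)$ dense points. If $y$ affects a point $x$ that is not dense, then $b(y,r)$ lies in the ball of radius $2r$ around a copy of $x$. Hence $\om^{(n)}(b(y,r))\le\ell$, and $y$ affects at most $\ell$ points. So at most $\ell|\om\setminus\om'|$ affected points are not dense.
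\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We may assume that $I(P)<\infty$. Write $f_j=g_j+h_j$ as in the definition of admissibility, and set $h:=h_1+\dots+h_J$. Choose $r,c>0$ such that every $g_j$ is $r$-local and bounded by $c$. Fix $\eps>0$ with $P^o(f_j)<a_j-\eps$ for all $j$. Since $D_\ell\downarrow\emptyset$, we can also fix $\ell$ with $P^o(D_\ell)<\eps/(4c)$. Let
$$G_n:=\{\om\subset W_n:|\om|=n,\ R^o_{n,\om}(f_j)<a_j\ \forall j\}.$$

\emph{Step 1: Raising the intensity.} For $t\in(0,1)$, let $Q_t:=(1-t)P+tQ$. Define $s=s(t)>0$ by $Q_t^o(\mathbf 1)=(1+s/2)\la$, so that $s\to0$ as $t\to0$. Take any $t$ small enough that
$$s\le1,\qquad \ell s\la\le\frac{\eps}{4c},\qquad Q_t^o(D_\ell)<\frac\eps{4c},\qquad Q_t^o(f_j)<a_j-\eps\quad\forall j.$$
The function $h$ is $Q^o_t$-integrable and $Q_t^o(\mathbf 1)>\la$. Hence there is $M<\infty$ with $Q^o_t(h\le M)>\la$. Let $O$ be the set of all $m\in\mc M$ satisfying
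\begin{equation}\label{eq:O}
m(h\le M)>\la,\quad\ m(\mathbf 1)<(1+s)\la,\quad\ m(D_\ell)<\frac\eps{4c},\quad\ m\big(g_j+(h_j\wedge M)\big)<a_j-\eps\quad\forall j.
\end{equation}
These conditions involve only bounded local functions, so $O$ is open, and it contains $Q_t^o$. Theorem \ref{thm:GZ} and the convexity of $I$ give
\begin{equation}\label{eq:poisson}
\liminf_n\rate\Pi_n(R^o_n\in O)\ge-I(Q_t)\ge-(1-t)I(P)-tI(Q).
\end{equation}

\emph{Step 2: Deleting the surplus.} We claim that every $\om\subset W_n$ with $R^o_{n,\om}\in O$ has a subset $\om'\in G_n$. By the first condition in \eqref{eq:O}, more than $n$ points $x\in\om$ satisfy $h(\om^{(n)}-x)\le M$. Let $\om'$ consist of any $n$ of them. For $x\in\om'$, monotonicity gives
$$h_j\big((\om')^{(n)}-x\big)\le h_j(\om^{(n)}-x)=(h_j\wedge M)(\om^{(n)}-x).$$
As $h_j\ge0$, it follows that $R^o_{n,\om'}(h_j)\le R^o_{n,\om}(h_j\wedge M)$. By the second condition, $|\om|<(1+s)n$, so fewer than $s\la|W_n|$ points were deleted. The third condition and Lemma \ref{lem:delete} then give
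$$R^o_{n,\om'}(g_j)\le R^o_{n,\om}(g_j)+2c\Big(\frac\eps{4c}+\ell s\la\Big)\le R^o_{n,\om}(g_j)+\eps.$$
Adding the two bounds and using the fourth condition, we get $R^o_{n,\om'}(f_j)<a_j$ for all $j$. This proves the claim.

\emph{Step 3: The union bound.} Conditionally on having $k$ points, the Poisson process consists of independent uniform points $X_1,\dots,X_k$. Each of the $\binom kn$ subfamilies of size $n$ has law $\B_n$. By Step 2,
$$\Pi_n(R^o_n\in O)\le\max_{n\le k\le(1+s)n}\binom kn\,\B_n(G_n)\le(1+s)^{2n}s^{-sn}\,\B_n(G_n),$$
where we used $\binom kns^{k-n}\le(1+s)^k$ and $s\le1$. Together with \eqref{eq:poisson}, this yields
$$\liminf_n\rate\B_n(G_n)\ge-(1-t)I(P)-tI(Q)-\la\big(2\log(1+s)-s\log s\big).$$
The right-hand side does not involve $M$, and it tends to $-I(P)$ as $t\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:scores}}\label{sec:models}

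It remains to find a reservoir. A randomly perturbed packing serves for all three models.

\begin{lemma}[Separated reservoirs]\label{lem:reservoir}
We have $\la_c(R)\ge1/(v_dR^d)$. If $\la<\la_c(R)$, then there is $Q\in\mc P_s$, concentrated on $R$-separated configurations, with $Q^o(\mathbf 1)>\la$ and $I(Q)<\infty$.
\end{lemma}

\begin{proof}
Take a maximal $R$-separated subset of a torus of side length $L>2R$. The balls of radius $R$ around its points cover the torus, so it has at least $L^d/(v_dR^d)$ points. This proves the first claim.

Now let $X$ be an $R$-separated, $L\Z^d$-periodic configuration of density greater than $\la$. Its minimal distance is attained, so it exceeds $R+2\eta$ for some $\eta>0$. Shift $X$ by a uniform vector $u\in[0,L)^d$. Then replace each point $x$, independently, by a uniform point of $b(x,\eta)$. The resulting process is stationary and $R$-separated, and its intensity is the density of $X$. Let $Q$ be its law.

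To bound the entropy, condition on $u$. Let $W^+$ be the union of $W_n$ and those of the disjoint balls $b(x,\eta)$ that meet $W_n$, and let $k$ be the number of these balls. The process in $W^+$ consists of one uniform point in each ball. Its relative entropy with respect to the Poisson process of intensity $\la$ in $W^+$ is therefore
$$\la|W^+|-k\log(\la v_d\eta^d),$$
which is $O(|W_n|)$ uniformly in $u$. Neither restricting to $W_n$ nor averaging over $u$ increases this bound. Hence $I(Q)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In each case $V$ is admissible; in case (ii), write $V=V(\emptyset)+(V-V(\emptyset))$. In case (iii), let $R$ be the hard-core radius. In the other cases, pick any $R>0$ with $\la v_dR^d<1$. Take $Q$ from Lemma \ref{lem:reservoir}.

By \eqref{eq:palm}, $Q^o$ is concentrated on $R$-separated configurations containing the origin. On these, the hard-core interaction vanishes. They also have a uniformly bounded number of points in any fixed ball, so every local cardinality-bounded function is bounded from above on them. Thus $Q$ is a reservoir for $V$, and Theorem \ref{thm:general} applies.
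\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scores}]
As in the previous proof, the $\xi_j$ are admissible and $Q$ is a reservoir for each of them. Let $P\in\mc P_s$ satisfy $\tJ(P^o)<\infty$ and $P^o(\xi_j)<\la a_j$ for all $j$. For $\eps>0$,
$$\tilde Z_nP_n(\Xi_{j,n}<a_j\ \forall j)\ge e^{-|W_n|(P^o(V)+\eps)}\,\B_n\big(R^o_n(V)<P^o(V)+\eps,\ R^o_n(\xi_j)<\la a_j\ \forall j\big).$$
Apply Proposition \ref{prop:key} to $V,\xi_1,\dots,\xi_J$, use $\rate\tilde Z_n\to-A$, and let $\eps\downarrow0$.
\end{proof}

\appendix
\section{The choice of windows}\label{sec:windows}

The Poisson LDP is stated in \cite{GZ} for the cubes $[-k-\frac12,k+\frac12)^d$, $k\in\N$, and is used in \cite{HP} for $W_n$. For completeness, we justify this by exponential equivalence. We use that $I^o$ has compact level sets. Indeed, by \cite[Proposition 2.6]{GZ}, the level sets of $I$ are compact in the topology generated by local functions bounded by a multiple of $1+\om(B)$, with $B$ bounded. By \eqref{eq:palm}, the map $P\mapsto P^o$ is continuous for that topology.

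Let $\Lambda_n$ be the smallest of the above cubes that contains $W_n$, so that $|\Lambda_n|/|W_n|\to1$. Let $\pi$ be a Poisson process of intensity $\la$ in $\R^d$, and let $Y_n$ and $Y_n'$ be its individual empirical fields in $W_n$ and $\Lambda_n$. Let $g$ be $r$-local with $|g|\le c$. A point $x$ with $b(x,r)\subset W_n$ has the same score in both windows, so
$$|W_n|\,|Y_n(g)-Y'_n(g)|\le\sum_{x\in\pi\cap\Lambda_n}u_n(x),\qquad u_n(x):=2c\,\one[b(x,r)\not\subset W_n]+c\Big(1-\frac{|W_n|}{|\Lambda_n|}\Big).$$
Here $0\le u_n\le3c$ and $\int_{\Lambda_n}u_n=o(|W_n|)$. For every $\theta>0$, the exponential moment of order $\theta$ of the sum is thus $\exp(\la\int_{\Lambda_n}(e^{\theta u_n}-1))=e^{o(|W_n|)}$. By Markov's inequality,
\begin{equation}\label{eq:equiv}
\lim_n\rate\P\big(|Y_n(g)-Y'_n(g)|>\delta\big)=-\infty\qquad\text{for all }\delta>0.
\end{equation}
The sets $U(m,G,\delta):=\{m':|m'(g)-m(g)|<\delta\ \forall g\in G\}$, with $G$ a finite family of bounded local functions, form a neighborhood base at $m$. Outside an event that is negligible by \eqref{eq:equiv}, $Y'_n\in U(m,G,\delta)$ implies $Y_n\in U(m,G,2\delta)$. This transfers the lower bound from $Y'_n$ to $Y_n$.

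For the upper bound, let $C$ be closed and $a<\inf_CI^o$. Cover the compact set $\{I^o\le a\}$ by finitely many sets $U(m_i,G_i,\delta_i)$ such that $U(m_i,G_i,2\delta_i)\cap C=\emptyset$, and let $U$ be their union. Outside a negligible event, $Y_n\in C$ implies $Y'_n\notin U$. The latter event has exponential rate at most $-a$, because $\mc M\setminus U$ is closed and $I^o>a$ on it. Letting $a\uparrow\inf_CI^o$ completes the argument.

\begin{thebibliography}{9}

\bibitem{AS} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, fourth edition, 2016.

\bibitem{G94} H.-O. Georgii. Large deviations and the equivalence of ensembles for Gibbsian particle systems with superstable interaction. \emph{Probab. Theory Related Fields}, 99:171--195, 1994.

\bibitem{G95} H.-O. Georgii. The equivalence of ensembles for classical systems of particles. \emph{J. Stat. Phys.}, 80:1341--1378, 1995.

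\bibitem{GZ} H.-O. Georgii and H.~Zessin. Large deviations and the maximum entropy principle for marked point random fields. \emph{Probab. Theory Related Fields}, 96:177--204, 1993.

\bibitem{HJT} C.~Hirsch, B.~Jahnel and A.~T\'obi\'as. Lower large deviations for geometric functionals. \emph{Electron. Commun. Probab.}, 25, 2020. arXiv:1910.05993.

\bibitem{HP} C.~Hirsch and M.~Petr\'akov\'a. Large-deviation analysis for canonical Gibbs measures. \emph{J. Stat. Phys.}, 2025. doi:10.1007/s10955-025-03451-8. Statement numbers refer to arXiv:2411.18483.

\bibitem{Jansen} S.~Jansen. Continuum percolation for Gibbsian point processes with attractive interactions. \emph{Electron. J. Probab.}, 21, 2016. arXiv:1208.1223.

\bibitem{LS} T.~Lebl\'e and S.~Serfaty. Large deviation principle for empirical fields of Log and Riesz gases. \emph{Invent. Math.}, 210:645--757, 2017.

\end{thebibliography}

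\end{document}
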